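\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\renewcommand{\P}{\mathbb P}
\newcommand{\LL}{\mathbb L}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{The limit value of the game behind oriented percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

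\begin{abstract}
We study the zero-sum game of Sep\'ulveda and Ziliotto, in which one player controls the vertical coordinate of a token on the diagonal square lattice and the other controls its horizontal coordinate. For i.i.d.\ edge costs with an arbitrary law on $[0,1]$, we prove that the value of the $n$-stage game converges almost surely to a constant. This constant is a uniform value, and it depends continuously on the law. For Bernoulli costs, the value is thus continuous in the percolation parameter $p$ on the whole of $[0,1]$. We also show that it vanishes if and only if $p\le p_*$, where $p_*$ is the critical parameter of an explicit percolation model.
\end{abstract}

\section{Introduction}

Oriented percolation goes back to Broadbent and Hammersley \cite{BH57}. The edges of the diagonal square lattice are open independently with probability $p$, and one looks for an infinite open path that always moves upwards. Such a path exists precisely when $p$ exceeds a critical parameter $p_c\in(0,1)$.

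Sep\'ulveda and Ziliotto \cite{SZ24} discovered that $p_c$ is also the threshold of a two-player game whose moves have no preferred direction. The value $v_p$ of their game equals $1$ if and only if $p\ge p_c$, it is continuous at $p_c$, and it vanishes for small $p$. They left four questions open. Is $v_p$ continuous everywhere? Does the value of the $n$-stage game converge to it? Does it change if the limit superior in its definition is replaced by a limit inferior? Which geometric structure makes it vanish?

The token may cross the same edge many times, so that a single edge can have a large influence on the outcome. This rules out the usual concentration and subadditivity arguments. The purpose of this paper is to overcome this difficulty and to describe the game for every $p$, and indeed for every law of the costs.

\subsection{Results}

Each edge of the lattice carries a cost in $[0,1]$. The costs are i.i.d.\ with law $\mu$, and both players know them. At each stage, Player 1 decides whether the token goes up or down, and then Player 2 decides whether it goes left or right. Player 1 pays Player 2 the cost of the edge that is crossed. Let $V_n(z)$ be the value of the total payment over $n$ stages from the vertex $z$. The game of \cite{SZ24} has Bernoulli costs, and $v_p$ is its value for the limit superior of the average payment.

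Our main result, Theorem \ref{t.main}, provides a constant $v(\mu)$ such that
\[
\P_\mu\big(|V_n(z)/n-v(\mu)|>\eps\big)=O(n^{-A})\qquad\text{for all }\eps>0\text{ and }A>0,
\]
together with a version of this bound that is stable under small changes of $\mu$. It follows that $V_n(z)/n\to v(\mu)$ almost surely. Theorem \ref{t.uniform} shows that each player has one strategy that is asymptotically optimal for all long horizons. Hence the limit superior and the limit inferior both lead to the value $v(\mu)$, which is $v_p$ in the Bernoulli case. Theorem \ref{t.cont} states that $\mu\mapsto v(\mu)$ is weakly continuous. This answers the first three questions.

For the fourth, call a \emph{trap} a set of vertices of a half-plane on which Player 1 can hold the token, at no cost, for as long as it stays in that half-plane. Let $p_*$ be the critical parameter for the existence of a trap. Theorem \ref{t.zero} asserts that $v_p=0$ if and only if $p\le p_*$. Combined with the main theorem of \cite{SZ24}, this completes the phase diagram: $p\mapsto v_p$ is continuous on $[0,1]$, and
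\[
v_p=0\ \text{ on }[0,p_*],\qquad 0<v_p<1\ \text{ on }(p_*,p_c),\qquad v_p=1\ \text{ on }[p_c,1].
\]
Corollary \ref{c.general} extends both thresholds to arbitrary laws. We do not decide whether a trap exists at $p_*$ itself.

On the game-theoretic side, the model belongs to the percolation games of Garnier and Ziliotto \cite{GZ23}, who proved that the limit value exists for i.i.d.\ costs when every move makes progress in a fixed direction; see also \cite{ALMSZ24}. Gonz\'alez Garc\'ia and Vigeral \cite{GV26} recently obtained the limit value and the uniform value without orientation when there is only one player. They record the case of the present game as open.

On the analytic side, the game is a discrete version of the non-convex Hamilton--Jacobi equation $\partial_tu=|\partial_1u|-|\partial_2u|+c(z)$, and Theorem \ref{t.main} is a homogenization result for it. Homogenization of such equations can fail in stationary ergodic environments \cite{Zil17,FS17}. Under a finite range of dependence, it is known for positively homogeneous Hamiltonians \cite{AC18}, for strictly star-shaped sublevel sets \cite{FS17}, and for oriented dynamics \cite{DSZ24}. None of these results covers a non-oriented saddle such as ours.

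\subsection{Overview of the proofs}

As in homogenization theory, we add to the payment a linear function $q\cdot z$ of the displacement and study all slopes $q\in\R^2$ together. We define a level $f_-(q)$ that Player 2 can secure in a robust way, and a level $f_+(q)$ for Player 1. The aim is to show that $f_-=f_+$.

Robustness comes from a finite-size criterion. Suppose that Player 2 secures a level with high probability at one scale, for a set of slopes that cannot be fenced off by a convex curve. Then he can neutralize any isolated bad region by changing the slope gradually around it, and a renormalization argument carries the level to all larger scales and all nearby laws.

The central step concerns a slope $q$ at which $f_-$ has a non-zero gradient $\xi$. There, Player 2 can make the token travel with velocity $\xi$ at almost no loss. If the value exceeded $f_-(q)$ with non-negligible probability at large scales, he could lead the token through the regions where this happens and do better than $f_-(q)$, which is impossible. So fluctuations survive only where $f_-$ is flat, and likewise for $f_+$. Large patches of extreme costs then yield a minimum principle for $f_-$ and a maximum principle for $f_+$, and a topological argument eliminates the flat regions.

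The threshold $p_*$ is identified by the decision-tree method of Duminil-Copin, Raoufi and Tassion \cite{DRT19}, with an exploration adapted from Hartarsky \cite{Har22}.

Section \ref{s.prelim} collects the results that we quote. Section \ref{s.model} defines the game and proves two a priori estimates. Section \ref{s.criterion} contains the finite-size criterion, and Section \ref{s.limit} the proof of the main theorem. Section \ref{s.uniform} deals with the uniform value and continuity, Section \ref{s.zero} with the transition at $p_*$, and Section \ref{s.persp} with the questions that remain.

\section{Preliminaries on percolation}\label{s.prelim}

Let $\LL=\{z\in\Z^2: z_1+z_2\text{ is even}\}$, with edges joining $z$ to $z+(\pm1,\pm1)$. We measure positions with $|z|=\max(|z_1|,|z_2|)$ and slopes with $\|q\|=|q_1|+|q_2|$, so that $|q\cdot z|\le\|q\|\,|z|$. The set of vertices within distance $r$ of $x$ is $B(x,r)$, and $B(r)=B(0,r)$.

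Under $\P_\mu$, the costs $c(e)$ are i.i.d.\ with law $\mu$ on $[0,1]$. We denote by $\bar m$ the mean of $\mu$, and by $\underline c$ and $\bar c$ the endpoints of its support. Laws carry the weak topology. For the Bernoulli law we write $\P_p$, and edges of cost $1$ are open. ``With high probability'' means with probability tending to $1$ as $n\to\infty$. A sequence \emph{decays rapidly} if it is $O(n^{-A})$ for every $A$.

The following three results are used only in Section \ref{s.zero}.

\begin{theorem}[Theorems 5.1 and 7.1 and Proposition 7.2 of \cite{SZ24}]\label{t.SZ}
We have $v_p=1$ if and only if $p\ge p_c$, and $v_p=0$ for all small enough $p>0$.
\end{theorem}

\begin{theorem}[\cite{OSSS05}, combined with Russo's formula]\label{t.OSSS}
Let $E$ be a monotone event depending on finitely many edges. If a randomized algorithm determines $E$ and reveals each edge with probability at most $\delta$, then $\P_p(E)(1-\P_p(E))\le\delta\,|\frac{d}{dp}\P_p(E)|$.
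\end{theorem}

\begin{lemma}[A case of Lemma 3.1 of \cite{DRT19}]\label{l.DRT}
Let $u_n:[0,\beta_0]\to[0,M]$, $n\ge0$, be non-decreasing differentiable functions that converge pointwise to $0$ and satisfy $u_n'\ge nu_n/\sum_{k<n}u_k$ for $n\ge1$. Then $u_n(\beta)$ decays exponentially in $n$ for every $\beta<\beta_0$.
\end{lemma}

\section{The game model}\label{s.model}

At each stage, Player 1 chooses $i\in\{-1,1\}$, then Player 2 chooses $j\in\{-1,1\}$, and the token moves from $z$ to $z+(j,i)$. A strategy chooses actions as a function of the costs and of the past moves. Let $z_0,z_1,\dots$ be the successive positions and $e_1,e_2,\dots$ the edges crossed. In the \emph{$n$-stage game with slope $q\in\R^2$}, Player 1 minimizes and Player 2 maximizes the payoff
\[
\sum_{t=1}^n c(e_t)+q\cdot(z_n-z_0).
\]
Its value $V_n^q(z)$ from $z_0=z$ is given by $V_0^q=0$ and
\begin{equation}\label{e.shapley}
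V_n^q(z)=\min_{i}\max_{j}\big\{c(z,z+(j,i))+q\cdot(j,i)+V_{n-1}^q(z+(j,i))\big\}.
\end{equation}
Thus $V_n=V_n^0$. The value $V_n^q(z)$ is a continuous non-decreasing function of the costs of the edges inside $B(z,n)$. It satisfies
\begin{equation}\label{e.lip}
|V_n^q-V_n^k|\le n\|q-k\|,\qquad |V_n^q-V_{n'}^q|\le(1+\|q\|)\,|n-n'|.
\end{equation}
Set $H(q)=|q_1|-|q_2|$. Since each player can always move in the direction that the slope favours, $nH(q)\le V_n^q\le n(\bar c+H(q))$.

We now fix $\mu$, write $\P=\P_\mu$, and define
\[
h_-(q)=\sup\{a:\P(V_n^q(0)\ge an)\to1\},\qquad h_+(q)=\inf\{a:\P(V_n^q(0)\le an)\to1\}.
\]
These functions are $1$-Lipschitz, and $H\le h_-\le h_+\le\bar c+H$.

\begin{remark}\label{r.mirror}
Replace each cost $c$ by $1-c$, exchange the two coordinates, and replace $q$ by $(-q_2,-q_1)$. Then $n-V_n^q$ becomes the value of a game of the same kind in which the maximizer moves first. The arguments of Sections \ref{s.model} to \ref{s.limit} hold for both orders of play. So every statement about Player 2 has a \emph{mirror version} about Player 1, and we prove only one of the two.
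\end{remark}

The first estimate is a quantitative form of the crossing argument of \cite[Theorem 4.1]{SZ24}.

\begin{lemma}\label{l.equi}
For every $q$ and $\eps>0$ there is $\delta>0$ such that, for every $R$, with high probability
\[
|V_n^q(z)-V_n^q(z')|\le\eps n\qquad\text{for all }z,z'\in B(Rn)\text{ with }|z-z'|\le\delta n.
\]
\end{lemma}

\begin{proof}
Let $r=\lfloor\delta n\rfloor$. Call a path \emph{almost straight} if it has at most $n$ steps, it is monotone in one coordinate, and all but at most $r$ of its steps are equal. Its edges are distinct. If $\delta$ is small and $n$ is large, at most $e^{\eps^2n/16}$ such paths start in $B(Rn)$. By Hoeffding's inequality, with high probability the cost of each of them is within $\eps n/4$ of $\bar m$ times its length. We work on this event.

Take $z,z'\in B(Rn)$ with $|z-z'|\le r$, and use subscripts for coordinates. Let Player 2 play optimally from $z$, first against ``always up'' and then against ``always down''. This gives a path $P=\{(\varphi(y),y):|y-z_2|\le n\}$ through $z$. Let Player 1 play optimally from $z'$ against ``always right'' and ``always left''. This gives a path $P'=\{(x,\psi(x)):|x-z_1'|\le n\}$ through $z'$. If $w\in P$ is $s$ steps from $z$ and $w'\in P'$ is $t$ steps from $z'$, then \eqref{e.shapley} gives
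\begin{equation}\label{e.paths}
\begin{aligned}
V_n^q(z)&\le c(P[z,w])+q\cdot(w-z)+V_{n-s}^q(w),\\
V_n^q(z')&\ge c(P'[z',w'])+q\cdot(w'-z')+V_{n-t}^q(w'),
\end{aligned}
\end{equation}
where $c(\cdot)$ denotes the total cost of a piece of path.

The function $G(x)=\varphi(\psi(x))-x$ is defined for $|x-z_1'|\le n-r$. It takes even values, its increments are $0$ or $-2$, and $|G(z_1')|\le2r$. Assume that $G(z'_1)\ge0$; the other case is the same with left and right exchanged. Let $t\ge0$ be minimal with $G(z_1'+t)=0$, and let $t=n-r$ if there is no such zero. Put
\[
w'=(z_1'+t,\psi(z_1'+t)),\qquad w=(\varphi(w_2'),w_2'),\qquad s=|w_2-z_2|.
\]
Then $0\le w_1-w_1'\le2r$, and therefore $t-r\le w_1-z_1\le s\le t+r$. It follows that $w_1-z_1\ge s-2r$ and $|w_2'-z_2'|\ge t-2r$. Hence both pieces of path in \eqref{e.paths} are almost straight. Moreover, either $w=w'$, or $n-s$ and $n-t$ are both at most $2r$. Subtracting the inequalities \eqref{e.paths} and using \eqref{e.lip}, we get
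\[
V_n^q(z)-V_n^q(z')\le\eps n/2+6r(1+\|q\|),
\]
which is at most $\eps n$ for small $\delta$.
\end{proof}

Using finite nets of slopes and of starting points, we deduce the following.

\begin{corollary}\label{c.unif}
Let $Q\subset\R^2$ be compact and $\eps,R>0$. With high probability, $V_n^q(z)\ge(h_-(q)-\eps)n$ for all $q\in Q$ and $z\in B(Rn)$.
\end{corollary}

The second estimate concerns large slopes.

\begin{lemma}\label{l.large}
For every $\eps>0$ there is $T_0>0$ such that $h_-(q)\ge\bar m+H(q)-\eps$ if $|q_2|\ge T_0$, and $h_+(q)\le\bar m+H(q)+\eps$ if $|q_1|\ge T_0$.
\end{lemma}

\begin{proof}
Let Player 2 always move in the direction of the sign of $q_1$. If Player 1 moves $\ell$ times in the direction of the sign of $q_2$, the payoff is $\sum c(e_t)+nH(q)+2\ell|q_2|$. By Hoeffding's inequality, the probability that some such path has payoff below $n(\bar m+H(q)-\eps)$ is at most
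\[
\sum_{\ell}\binom n\ell e^{-2\eps^2n-8\eps\ell|q_2|}=\big(e^{-2\eps^2}(1+e^{-8\eps|q_2|})\big)^n.
\]
This tends to $0$ if $|q_2|$ is large. The second bound is the mirror version.
\end{proof}

\section{A finite-size criterion}\label{s.criterion}

A \emph{convex body} is a compact convex subset of $\R^2$ with non-empty interior.

\begin{definition}
Let $\Omega\subset\R^2$ be a closed set of slopes.
\begin{itemize}
\item $\Omega$ is \emph{anchored} if every convex body $K$ with $\partial K\cap\Omega=\emptyset$ satisfies $K\cap\Omega=\emptyset$.
\item $\Omega$ is \emph{$a$-likely} if, for every compact $Q\subset\Omega$, every $b<a$ and every $\eta>0$, there are arbitrarily large $L$ such that
$\P\big(V_L^k(z)\ge bL\text{ for all }k\in Q,\ z\in B(L)\big)\ge1-\eta$.
\end{itemize}
\end{definition}

By Corollary \ref{c.unif}, the set $\{h_-\ge a\}$ is $a$-likely, and so is its union with any $a$-likely set. Note also that $h_+\ge a$ on every $a$-likely set.

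\begin{theorem}\label{t.criterion}
Let $\Omega$ be anchored and $a$-likely, $q\in\Omega$ and $b<a$. There is a neighbourhood $\mathcal U$ of $\mu$ such that $\sup_{\nu\in\mathcal U}\P_\nu(V_n^q(0)<bn)$ decays rapidly. In particular, $h_-\ge a$ on $\Omega$.
\end{theorem}

We begin with a deterministic lemma, which says that one small bad region is harmless. Given a compact set $Q$ of slopes, call a vertex $z$ \emph{$(L,b)$-good} if $V_L^k(z)\ge bL$ for all $k\in Q$, and \emph{$(L,b)$-bad} otherwise.

\begin{lemma}\label{l.shield}
Let $Q$ be compact and $a\in\R$. Assume that
\begin{equation}\label{e.safe}
\begin{gathered}
\text{every convex body $K$ with $K\cap Q\ne\emptyset$ and $\partial K\cap Q=\emptyset$}\\
\text{contains a point $k\in Q$ with $H(k)\ge a$.}
\end{gathered}
\end{equation}
There is $C=C(Q,a)$ such that the following holds for all costs in $[0,1]$, all $\eps\in(0,1/2]$, $b\in[a-1,a]$ and $N\ge e^{C/\eps^2}L$. If the $(L,b)$-bad vertices of $B(2N)$ lie in one ball $B(x,6L)$, then every vertex of $B(N)$ is $(N,b-7\eps)$-good.
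\end{lemma}

\begin{proof}
Fix $q\in Q$. Let $\mathcal N\subset Q$ be an $\eps$-net of $Q$ with $O(\eps^{-2})$ points. Set $Q_0=\{q\}$, and obtain $Q_j$ by adding to $Q_{j-1}$ the points of $\mathcal N$ within distance $3\eps$ of $\conv Q_{j-1}$. Let $J\le|\mathcal N|+1$ be the first step at which nothing is added, and let $K$ be the closed $2\eps$-neighbourhood of $\conv Q_{J-1}$. A point of $Q\cap K$ is within $\eps$ of a point of $\mathcal N$, and the latter belongs to $Q_{J-1}$. Hence $\partial K\cap Q=\emptyset$, and \eqref{e.safe} gives $k^*\in Q\cap K$ with $H(k^*)\ge a$. Redefine $Q_J=\{k^*\}$.

We measure positions from $x$. Let $R=1+\max_{k\in Q}\|k\|$ and $w_j(z)=\max_{k\in Q_j}k\cdot z$. For $1\le j\le J$,
\[
-2R|z|\le w_j(z)-w_{j-1}(z)\le3\eps|z|.
\]
Put $r_j=4^{J-j}\cdot5RL/\eps$ and define
\[
\psi_j(z)=w_j(z)+\sum_{i=1}^j\big(9\eps r_i-6\eps\max(|z|,r_i)\big),\qquad \phi=\max_{0\le j\le J}\psi_j.
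\]
The difference $\psi_j-\psi_{j-1}$ is negative for $|z|>3r_j$, positive for $|z|\le6L$, and everywhere at most $6\eps r_j$. In particular,
\begin{equation}\label{e.phi}
0\le\phi(z)-q\cdot z\le8\eps r_1.
\end{equation}

Given $z$, choose $j$ with $\phi(z)=\psi_j(z)$, and then $k\in Q_j$ with $w_j(z)=k\cdot z$. If $j\ge1$, then $|z|\le3r_j$, so the terms with $i<j$ in $\psi_j$ are constant within distance $L$ of $z$. In all cases,
\[
\phi(z')\ge\phi(z)+k\cdot(z'-z)-6\eps L\qquad\text{for }|z'-z|\le L.
\]
If $|z|\le6L$, then $j=J$ and $k=k^*$, so $V_L^k(z)\ge LH(k^*)\ge bL$. Every other vertex that the token can reach is $(L,b)$-good, so $V_L^k(z)\ge bL$ there too. By playing optimally for the slope $k$, Player 2 thus ensures that the cost of the next $L$ stages plus the increment of $\phi$ is at least $(b-6\eps)L$.

Let him repeat this $\lfloor N/L\rfloor$ times. By \eqref{e.phi}, he guarantees a payoff of at least $(b-6\eps)N-8\eps r_1-O(L)$ in the $N$-stage game with slope $q$. As $J=O(\eps^{-2})$, this is at least $(b-7\eps)N$ when $C$ is large.
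\end{proof}

\begin{proof}[Proof of Theorem \ref{t.criterion}]
Fix $0<\eps<\min(1,a-b)/15$.

\paragraph{Step 1: reduction to a compact set.}
Take $T_0$ from Lemma \ref{l.large} and $T>T_0+2|a|+1+\|q\|$, and let $\Lambda=[-T,T]^2$. Consider $k\in\Omega\cap\partial\Lambda$. Since $a\le h_+(k)\le1+H(k)$, we have $|k_1|\ge T-|a|-1\ge T_0$, and hence $\bar m+H(k)\ge a-\eps$. Let $I_k$ be the segment from $k$ to $k+(\sgn k_1,0)$. At its far end, $H\ge a$. Moreover $h_-\ge a-2\eps$ on $I_k$: this is clear if $H(k)\ge a$, and otherwise $|k_2|\ge|k_1|-|a|\ge T_0$ and Lemma \ref{l.large} applies.

Let $Q$ be the union of $\Omega\cap\Lambda$ and of all these segments. It is compact, contains $q$, and is $(a-2\eps)$-likely. It also satisfies \eqref{e.safe}. Indeed, let $K$ be a convex body that meets $Q$ with $\partial K\cap Q=\emptyset$. If $K$ meets a segment $I_k$, it contains its far end. Otherwise $K\cap\Lambda$ is a convex body that meets $\Omega$ but whose boundary does not, which is impossible.

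\paragraph{Step 2: renormalization.}
Let $\pi_\nu(L,b')$ be the $\P_\nu$-probability that $B(L)$ contains an $(L,b')$-bad vertex. Cover $B(2N)$ by at most $(5N/L)^2$ translates of $B(L)$. If the hypothesis on bad vertices in Lemma \ref{l.shield} fails, then two of these balls, with centres more than $4L$ apart, contain bad vertices. These two events are independent. So for every law $\nu$, every $\eps'\in(0,1/2]$ and every $b'\in[a-1,a]$,
\begin{equation}\label{e.rec}
\pi_\nu(N,b'-7\eps')\le(5N/L)^4\,\pi_\nu(L,b')^2\qquad\text{if }N\ge e^{C/\eps'^2}L.
\end{equation}
Set $\eps_j=\eps(j+1)^{-2}$, $b_0=a-3\eps$ and $b_{j+1}=b_j-7\eps_j$, so that $b_j\ge a-15\eps$. Given $L_0$, set $L_{j+1}=\lceil e^{C/\eps_j^2}\rceil L_j$. Then $\log(5L_{j+2}/L_j)\le C'(j+1)^4$, where $C'$ does not depend on $L_0$. By \eqref{e.rec}, the numbers $x_j=-\log\pi_\nu(L_j,b_j)$ satisfy $x_{j+1}\ge2x_j-4C'(j+1)^4$. Hence there is $x^*$, independent of $L_0$ and $\nu$, such that $x_0\ge x^*$ implies $x_j\ge2^j$ for all $j$. In that case, \eqref{e.rec} gives for $L_{j+1}\le n<L_{j+2}$
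\[
\P_\nu(V_n^q(0)<bn)\le\exp\big(4C'(j+1)^4-2^{j+1}\big),
\]
while $\log(n/L_0)\le C'(j+2)^5$. This bound decays rapidly in $n$.

It remains to start the recursion. As $Q$ is $(a-2\eps)$-likely, there is $L_0$ such that the event
\[
\min\{V_{L_0}^k(z):k\in Q,\ z\in B(L_0)\}>b_0L_0
\]
has $\P_\mu$-probability greater than $1-e^{-x^*}$. This is an open condition on finitely many costs. By the portmanteau theorem, the same bound holds for all $\nu$ in a neighbourhood of $\mu$.
\end{proof}

\section{The limit value exists}\label{s.limit}

\begin{theorem}\label{t.main}
For every law $\mu$ on $[0,1]$ there is a function $h_\mu:\R^2\to\R$ with the following property. For every $q\in\R^2$ and $\eps>0$ there is a neighbourhood $\mathcal U$ of $\mu$ such that
\[
\sup_{\nu\in\mathcal U}\P_\nu\big(|V_n^q(0)/n-h_\mu(q)|>\eps\big)
\]
decays rapidly. We write $v(\mu)=h_\mu(0)$.
\end{theorem}

Theorem \ref{t.criterion} suggests the definitions
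\begin{align*}
f_-(q)&=\sup\{a:\ q\in\Omega\subset\{h_-\ge a\}\text{ for some anchored }\Omega\},\\
f_+(q)&=\inf\{a:\ q\in\Omega\subset\{h_+\le a\}\text{ for some anchored }\Omega\}.
\end{align*}
We shall prove that $f_-=f_+$.

\begin{lemma}\label{l.f}
The function $f_-$ is $1$-Lipschitz, $H\le f_-\le h_-$, and every set $\{f_-\ge a\}$ is anchored. If $\Gamma$ is compact, connected and $a$-likely, and $f_-\ge a$ at one point of $\Gamma$, then $f_-\ge a$ on $\Gamma$.
\end{lemma}

\begin{proof}
Half-lines are anchored, and $H\ge H(q)$ on a horizontal half-line from $q$. This gives $H\le f_-\le h_-$. Translates of anchored sets are anchored, so $f_-$ inherits the Lipschitz bound of $h_-$.

Let $K$ be a convex body and $b>\max_{\partial K}f_-$. An anchored subset of $\{h_-\ge b\}$ lies in $\{f_-\ge b\}$, so it misses $\partial K$, and hence $K$. Thus $\max_Kf_-=\max_{\partial K}f_-$, which shows that $\{f_-\ge a\}$ is anchored.

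Finally, let $\Omega=\Gamma\cup\{f_-\ge a\}$. If $\partial K$ misses $\Omega$, then $K$ misses $\{f_-\ge a\}$. So $K$ does not contain $\Gamma$, and it misses $\Gamma$ by connectedness. Hence $\Omega$ is anchored. It is also $a$-likely, so Theorem \ref{t.criterion} gives $h_-\ge a$ on $\Omega$, and therefore $f_-\ge a$ on $\Omega$.
\end{proof}

\subsection{A minimum principle}

\begin{proposition}\label{p.min}
For every convex body $K$, $\min_Kf_-=\min_{\partial K}f_-$.
\end{proposition}

\begin{proof}
A convex body can be approximated from outside by strictly convex ones \cite{Sch14}, and $f_-$ is continuous. So we may assume that $K$ is strictly convex. Let $a=\min_{\partial K}f_-$. By Lemma \ref{l.f}, it suffices to show that $h_-(q)\ge a$ for each $q\in K$. Observe that $\bar c+H\ge a$ on $\partial K$. As $H$ is concave on vertical lines, this inequality holds on all of $K$.

Let $w_0(z)=\min_{k\in K}k\cdot z$. By strict convexity, $w_0$ is $C^1$ away from $0$. Its gradient is homogeneous of degree $0$ and takes values in $\partial K$. Given $\eps\in(0,1/4)$, choose $\delta\in(0,\eps)$ such that $\|\nabla w_0(y)-\nabla w_0(z)\|\le\eps$ whenever $|y-z|\le2\delta|z|$. For a large integer $\ell$, let $w$ be the convolution of $w_0$ with $\ell^{-2}\chi(\cdot/\ell)$, where $\chi$ is a fixed smooth probability density on $[-1,1]^2$. Then $\nabla w\in K$, the Hessian of $w$ is $O(1/\ell)$, and $w(z)\le q\cdot z+O(\ell)$.

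Consider the following increasing events.
\begin{itemize}
\item[$E_1$:] For all vertices $z$ with $|z|\ge\ell/\delta$ and all $k\in\partial K$, we have $V_t^k(z)\ge(a-\eps)t$ for $t=\lfloor\delta|z|\rfloor$.
\item[$E_2$:] Every edge with an endpoint in $B(\ell/\delta)$ costs at least $\bar c-\eps$.
\end{itemize}
Apply Theorem \ref{t.criterion} to $\{f_-\ge a\}$, at the points of a finite net of $\partial K$. A union bound over $z$ gives $\P(E_1)\ge1/2$ for large $\ell$. Since $\P(E_2)>0$, Harris' inequality gives $\P(E_1\cap E_2)>0$.

On $E_1\cap E_2$, Player 2 plays in blocks. From a vertex $z$ with $|z|\ge\ell/\delta$, he plays optimally for $t=\lfloor\delta|z|\rfloor$ stages with the slope $k=\nabla w_0(z)$. From any other vertex, he takes $t=1$ and $k=\nabla w(z)$, and moves in the direction of the sign of $k_1$. In both cases, if the block ends at $z'$, its cost plus $k\cdot(z'-z)$ is at least $(a-\eps)t$. Moreover, $w(z')-w(z)\ge k\cdot(z'-z)-\eps t$ if $\ell$ is large. So the cost of the block plus the increment of $w$ is at least $(a-2\eps)t$.

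The block in progress at stage $n$ has length at most $\delta(|z_0|+n)+1$. Summing over the earlier blocks and using $w(z)\le q\cdot z+O(\ell)$, we obtain
\[
\liminf_{n\to\infty}V_n^q(z_0)/n\ge a-C\eps\qquad\text{for every }z_0\in\LL,
\]
where $C$ depends only on $K$ and $a$. This event is translation invariant and has positive probability, so it is almost sure. Letting $\eps\to0$ gives $h_-(q)\ge a$.
\end{proof}

\subsection{No fluctuations at a non-zero gradient}

\begin{proposition}\label{p.key}
If $f_-$ is differentiable at $q$ and $\xi=\nabla f_-(q)\ne0$, then $h_+(q)=f_-(q)$.
\end{proposition}

Write $a=f_-(q)$ and $\alpha=|\xi|\in(0,1]$. The \emph{gain} over $t$ consecutive stages is their payoff for the slope $q$, minus $at$. We first show that Player 2 can keep the token near a line of velocity $\xi$, or else be rewarded. The strategy is of the type used by Blackwell \cite{Bla56} for approachability.

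\begin{claim}\label{c.steer}
Let $M\ge1$ and $\lambda>0$. There is $\theta\in(0,1)$ such that, for every $R$, the following holds with high probability. For every $z_0\in B(Rn)$ and $t\le Mn$, Player 2 can guarantee in $t$ stages from $z_0$ a gain of at least $\theta(|z_t-z_0-t\xi|-\lambda n)$.
\end{claim}

\begin{proof}
By differentiability, we can choose $\theta$ so that $f_-(q+k)\ge a+k\cdot\xi-\lambda\theta/(8M)$ whenever the Euclidean norm $\|k\|_2$ is at most $\theta$. Let $m=\lfloor\zeta n\rfloor$ for a small $\zeta>0$. By Corollary \ref{c.unif}, with high probability
\[
V_m^{q+k}(z)\ge\Big(a+k\cdot\xi-\frac{\lambda\theta}{4M}\Big)m\qquad\text{for all }\|k\|_2\le\theta,\ z\in B((R+M)n).
\]
Let $r=\lambda n/4$ and $\Phi(u)=\theta(\|u\|_2^2+r^2)^{1/2}$. Then $\|\nabla\Phi\|_2\le\theta$, and the Hessian of $\Phi$ is at most $\theta/r$. Put $u_s=z_s-z_0-s\xi$. At each multiple $s$ of $m$, Player 2 starts to play optimally in the $m$-stage game with slope $q-\nabla\Phi(u_s)$. His gain over these $m$ stages is at least
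\[
\nabla\Phi(u_s)\cdot(u_{s+m}-u_s)-\frac{\lambda\theta m}{4M}\ \ge\ \Phi(u_{s+m})-\Phi(u_s)-\frac{4\theta m^2}{r}-\frac{\lambda\theta m}{4M}.
\]
There are at most $Mn/m$ such blocks, and fewer than $m$ stages are left over. The total gain is therefore at least $\theta|u_t|-\lambda\theta n/2-Cm$, with $C$ independent of $\zeta$ and $n$. It remains to take $\zeta$ small.
\end{proof}

When Player 2 uses this strategy, we say that he \emph{steers}.

\begin{proof}[Proof of Proposition \ref{p.key}]
Suppose that $h_+(q)>a$. Then there is $\kappa\in(0,1)$ such that
\begin{equation}\label{e.lucky}
\P\big(V_n^q(0)\ge(a+\kappa)n\big)\ge\kappa
\end{equation}
for infinitely many $n$. We consider only these $n$. By Lemma \ref{l.equi}, there is $0<\delta\le\min(\alpha,\kappa)/4$ such that, for every $R$, with high probability
\begin{equation}\label{e.osc}
|V_n^q(z)-V_n^q(z')|\le\kappa n/2\qquad\text{for all }z,z'\in B(Rn)\text{ with }|z-z'|\le3\delta n.
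\end{equation}

\paragraph{Step 1: rich squares.}
Assign to each $y\in\R^2$ a nearest vertex $[y]$, and call $y$ \emph{lucky} if $V_n^q([y])\ge(a+\kappa)n$. Let $M$ be a large integer, $T=Mn$, $s=\lceil3/\alpha\rceil$ and $M'=\lfloor(M-1)/s\rfloor$. Tile the plane by half-open squares of side $T$. A square is \emph{rich} if, for every $y\in\delta n\Z^2$ within distance $\delta n$ of it, one of the points
\[
y+jsn\xi,\qquad 0\le j<M',
\]
is lucky. Otherwise it is \emph{poor}. These points are at least $3n$ apart, so they are lucky independently. By \eqref{e.lucky}, a square is poor with probability at most $\eta=(M/\delta+3)^2(1-\kappa)^{M'}$. We fix $M$ so large that $18\eta^{\alpha/144}\le1/4$.

Whether a square is poor depends only on the edges within distance $2T$ of it. So the squares fall into $36$ classes, within each of which they are poor independently. Consider the sequences of $J+1$ squares such that the first one meets $B(JT)$ and consecutive ones are equal or touch. Let $E$ be the event that each such sequence contains fewer than $\alpha J/4$ distinct poor squares. Then
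\begin{equation}\label{e.E}
\P(E^c)\le(2J+2)^2\,9^J\,2^{J+1}\,\eta^{\alpha J/144}\le2(2J+2)^2\,4^{-J}.
\end{equation}

\paragraph{Step 2: the strategy.}
Set $\beta=\alpha/8$ and $\lambda=\beta\delta/6$, and take $\theta$ from Claim \ref{c.steer}. Fix $J\ge8/\alpha$. Assume that $E$ occurs, and that \eqref{e.osc} and the conclusion of Claim \ref{c.steer} hold with $R=3JM$. Starting in $B(JT)$, Player 2 plays $J$ rounds of $T$ stages each.

Suppose that a round begins at a vertex $z$ of a rich square. He chooses $y\in\delta n\Z^2$ with $|y-z|\le\delta n$, and $t=jsn\le T-n$ such that $y+t\xi$ is lucky. He steers for $t$ stages. If the token is then at distance at least $\delta n$ from $z+t\xi$, he has gained at least $\theta(\delta-\lambda)n$. If not, he has lost at most $\theta\lambda n$, and the token is within $3\delta n$ of $[y+t\xi]$. By \eqref{e.osc}, he then gains at least $\kappa n/2\ge\theta\delta n$ in the next $n$ stages. In both cases he steers for the rest of the round, and his gain over the round is at least $\theta(\delta-2\lambda)n$.

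If a round begins in a poor square, he steers for $T$ stages. Call such a round \emph{idle} if the displacement of the token is within $\delta n$ of $T\xi$. An idle round has gain at least $-\theta\lambda n$. Every other round, in either type of square, has gain at least $\theta(\delta-2\lambda)n$.

At least $\beta J$ rounds are not idle. To see this, suppose otherwise, and consider a coordinate in which $\xi$ has absolute value $\alpha$. Each idle round moves this coordinate by at least $3\alpha T/4$ in a fixed direction, and every round moves it by at most $T$. Its net change is thus at least $(\frac34\alpha(1-\beta)-\beta)JT\ge\alpha JT/2$. So the token occupies at least $\alpha J/2$ distinct squares at times $0,T,\dots,JT$. At most $\beta J+1$ of them are rich, so at least $\alpha J/4$ are poor. This contradicts $E$.

\paragraph{Step 3: conclusion.}
The total gain is at least
\[
\beta J\theta(\delta-2\lambda)n-J\theta\lambda n\ \ge\ g\,JT,\qquad\text{where }g=\frac{\beta\theta\delta}{2M}>0.
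\]
The constant $g$ depends neither on $J$ nor on $n$. Taking first $J$ and then $n$ large, we see from \eqref{e.E} that $V_{JT}^q\ge(a+g)JT$ on $B(JT)$ with probability as close to $1$ as we wish. By \eqref{e.lip}, the ball $\Gamma=\{k:\|k-q\|\le g/2\}$ is $(a+g/2)$-likely. Since $\xi\neq0$, it contains a point where $f_-$ takes a value $a'\in(a,a+g/2]$. Lemma \ref{l.f} now gives $f_-(q)\ge a'>a$, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{t.main}}

By Proposition \ref{p.key} and Rademacher's theorem, $\nabla f_-=0$ almost everywhere on the open set $\{f_-<h_+\}$. So $f_-$ is locally constant on this set. The mirror versions of this fact, of Lemma \ref{l.f} and of Proposition \ref{p.min} read as follows.
\begin{enumerate}
\item[(i)] The function $f_+$ is locally constant on $\{h_-<f_+\}$.
\item[(ii)] It is Lipschitz, $f_+\ge h_+$, and every set $\{f_+\le a\}$ is anchored.
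\item[(iii)] For every convex body $K$, $\max_Kf_+=\max_{\partial K}f_+$.
\end{enumerate}

Fix $a$ and let $\Omega=\partial\{f_+>a\}$. The function $f_+$ is not locally constant at any point of $\Omega$, so $h_-=f_+=a$ on $\Omega$ by (i). We check that $\Omega$ is anchored. Let $K$ be a convex body with $\partial K\cap\Omega=\emptyset$. As $\partial K$ is connected, either $f_+>a$ on all of $\partial K$, or $f_+\le a$ on all of $\partial K$. The same inequality then holds on $K$, by (ii) in the first case and by (iii) in the second. In both cases the interior of $K$ misses $\Omega$, and hence so does $K$.

By the definition of $f_-$ and by Remark \ref{r.mirror}, we conclude that for every $a$,
\begin{equation}\label{e.bdry}
f_-\ge a\ \text{ on }\partial\{f_+>a\},\qquad f_+\le a\ \text{ on }\partial\{f_-<a\}.
\end{equation}
Suppose now that $f_-(q)<a<b<f_+(q)$ for some $q$. The open set $Z=\{f_-<a\}\cap\{f_+>b\}$ is non-empty. It is not the whole plane, because $f_-\ge H$. So it has a boundary point, at which $f_-\le a$ and $f_+\ge b$. This point belongs to $\partial\{f_+>b\}$ or to $\partial\{f_-<a\}$, and each possibility contradicts \eqref{e.bdry}.

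Hence $f_-=f_+$, and we call this function $h_\mu$. The set $\{f_-\ge h_\mu(q)\}$ contains $q$, is anchored and is $h_\mu(q)$-likely. Theorem \ref{t.criterion} gives the bound on downward deviations, and its mirror version gives the bound on upward deviations. \qed

\section{Uniform value and continuity}\label{s.uniform}

For strategies $\sigma$ and $\tau$ of Players 1 and 2, let $\gamma_n(z,\sigma,\tau)=\frac1n\sum_{t=1}^nc(e_t)$ be the average cost from $z$.

\begin{theorem}\label{t.uniform}
Almost surely, for every $z\in\LL$, we have $V_n(z)/n\to v(\mu)$, and there are strategies $\sigma^*$ and $\tau^*$ such that
\[
\limsup_{n\to\infty}\,\sup_\tau\gamma_n(z,\sigma^*,\tau)\le v(\mu)\le\liminf_{n\to\infty}\,\inf_\sigma\gamma_n(z,\sigma,\tau^*).
\]
In particular, the infinite games with total costs $\limsup\gamma_n$ and $\liminf\gamma_n$ both have value $v(\mu)$, and $\sigma^*$ and $\tau^*$ are optimal in both. For the Bernoulli law, $v(\mu)=v_p$.
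\end{theorem}

\begin{proof}
Theorem \ref{t.main} and the Borel--Cantelli lemma give
\begin{equation}\label{e.as}
\max_{z\in B(n^3)}|V_n(z)/n-v(\mu)|\longrightarrow0\qquad\text{almost surely.}
\end{equation}
We use the block strategies of \cite{GV26}. Divide time into blocks of lengths $1,2,3,\dots$, and let each player follow an optimal strategy of the $j$-stage game during block $j$. For large $j$, this block begins in $B(j^3)$ whatever the players do. By \eqref{e.as}, its cost is at most $(v(\mu)+o(1))j$ under $\sigma^*$ and at least $(v(\mu)-o(1))j$ under $\tau^*$, uniformly in the strategy of the opponent. We conclude by summing, since the block in progress at stage $n$ has length $O(\sqrt n)$.
\end{proof}

\begin{theorem}\label{t.cont}
The map $\mu\mapsto v(\mu)$ is weakly continuous. In particular, $p\mapsto v_p$ is continuous on $[0,1]$.
\end{theorem}

\begin{proof}
Given $\mu$ and $\eps$, take $\mathcal U$ from Theorem \ref{t.main} with $q=0$. For $\nu\in\mathcal U$, the ratio $V_n(0)/n$ converges to $v(\nu)$ in $\P_\nu$-probability, and it is within $\eps$ of $v(\mu)$ with high probability. So $|v(\nu)-v(\mu)|\le\eps$.
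\end{proof}

\section{Phase transition of the value at $p_*$}\label{s.zero}

We return to Bernoulli costs.

\begin{definition}
Let $D\subset\LL$. A set $S\subset D$ is a \emph{trap in $D$} if, for every $z\in S$, there is $i\in\{-1,1\}$ such that both edges from $z$ to $z+(\pm1,i)$ are closed and end in $S\cup D^c$. The union of all traps in $D$ is a trap, denoted by $S(D)$.
\end{definition}

Let $\HH=\{z\in\LL:z_1\ge0\}$, and set
\[
\rho(p)=\P_p(0\in S(\HH)),\qquad p_*=\sup\{p:\rho(p)>0\}.
\]
A non-empty trap in $\HH$ is infinite and meets the boundary of $\HH$. By ergodicity, one exists almost surely when $p<p_*$, and almost surely none exists when $p>p_*$.

\begin{theorem}\label{t.zero}
We have $v_p=0$ if and only if $p\le p_*$. Moreover, $0<p_*<p_c$.
\end{theorem}

Let $D_n=\{z\in\HH:|z|<n\}$ and $\rho_n=\P_p(0\in S(D_n))$, with $\rho_0=1$. Note that
\begin{equation}\label{e.mono}
S(D')\cap D\subset S(D)\qquad\text{whenever }D\subset D'.
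\end{equation}
The vertices $z$ that belong to $S(D_n)$ for all $n>|z|$ form a trap in $\HH$, so $\rho_n$ decreases to $\rho$.

\begin{lemma}\label{l.sharp}
If $p>p_*$, then $\rho_n$ decays exponentially in $n$.
\end{lemma}

\begin{proof}
We describe an algorithm that determines whether $0\in S(D_n)$. Choose $k$ uniformly in $\{1,\dots,n\}$, and let $D^x=\{z\in D_k:z_1\ge x\}$, so that $D^k=\emptyset$. For $x=k-1,\dots,0$ in turn, \emph{examine} each $z\in D_k$ with $z_1=x$ that has a right neighbour in $S(D^{x+1})$ or outside $D_k$. Examining a vertex means revealing its four edges.

By \eqref{e.mono} and induction, every vertex of $S(D^x)$ has been examined by the end of step $x$. So $S(D^x)$ is then known: it is the largest trap in $D^x$ made of examined vertices. If $0\notin S(D^0)=S(D_k)$, then $0\notin S(D_n)$ and we stop. Otherwise we reveal all the edges with an endpoint in $D_n$, which happens with probability $\rho_k$.

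Given $k$, a vertex $z\in D_k$ is examined with probability at most $2\rho_d$, where $d=k-|z|-1$. This is trivial if $d=0$. If $d\ge1$, each right neighbour $z'$ of $z$ satisfies $z'+D_d\subset D^{z_1+1}$, so $z$ is examined only if $z'\in S(z'+D_d)$ for one of them. Averaging over $k$, we find that each edge is revealed with probability at most $\frac5n\sum_{j<n}\rho_j$.

We have $1-\rho_n\ge p^2$, since $0\notin S(D_n)$ when its two right edges are open. Theorem \ref{t.OSSS} therefore gives
\[
-\rho_n'\ge\frac{p^2}5\,\frac{n\rho_n}{\sum_{j<n}\rho_j}.
\]
For any $p_1>p_*$, Lemma \ref{l.DRT} applies to $u_n(\beta)=5p_1^{-2}\rho_n(1-\beta)$ on $[0,1-p_1]$. It gives exponential decay for every $p>p_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.zero}]
We treat the two sides of $p_*$ separately.

\paragraph{Case 1: $p\le p_*$.}
If $p<p_*$, then $0\in S(\HH)$ with positive probability. On this event, following the edges of the trap to the right leads to a vertex $z\in S(\HH)\cap B(n)$ with $z_1=n$. From $z$, the token cannot leave $\HH$ within $n$ stages, so $V_n(z)=0$. By \eqref{e.as}, $v_p=0$. The case $p=p_*$ follows from Theorem \ref{t.cont}.

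\paragraph{Case 2: $p>p_*$.}
For finite $D$, the set $S(D)$ is obtained from $D$ by deleting, one at a time, vertices that violate the trap condition. At a deleted vertex, each action of Player 1 allows an edge that is open or leads to a vertex deleted earlier. So from a vertex of $D\setminus S(D)$, Player 2 can force the crossing of an open edge within $|D|$ stages, while the token stays in $D$ up to that crossing.

Tile the plane by half-open squares of side $2n$. Call a square \emph{bad} if it contains a vertex $z\in S(z+D_n)$. This has probability at most $\eta=4n^2\rho_n$, and it depends only on the edges within distance $n$ of the square. By Lemma \ref{l.sharp}, we can fix $n$ such that $20\eta^{1/4}\le1/2$.

Player 2 plays in rounds, starting from the origin. If the current square is not bad, he first forces an open edge, which takes at most $2n^2$ stages and moves the token by at most $n$. In all cases he then moves right $3n$ times. From one round to the next, the column index of the current square increases by $1$ or $2$, and its row index changes by at most $2$. So there are at most $10^J$ possible sequences of squares for the first $J$ rounds.

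If half of the squares in such a sequence are bad, then at least $J/4$ bad ones lie in distinct columns of the same parity. Such squares are bad independently. The probability that this occurs for some sequence is thus at most $10^J2^J\eta^{J/4}\le2^{-J}$. By the Borel--Cantelli lemma, for all large $J$, at least half of the first $J$ rounds contain an open edge, whatever Player 1 does. Hence $v_p\ge1/(4n^2+6n)>0$.

\medskip
The inequalities $0<p_*<p_c$ now follow from Theorem \ref{t.SZ}.
\end{proof}

\begin{corollary}\label{c.general}
Let $\mu$ be a law with $\underline c<\bar c$. Then $v(\mu)=\bar c$ if and only if $\mu(\{\bar c\})\ge p_c$, and $v(\mu)=\underline c$ if and only if $\mu(\{\underline c\})\ge1-p_*$.
\end{corollary}

\begin{proof}
The value is monotone in the costs and commutes with increasing affine maps. Comparing with two-valued costs, we get for $t\in[\underline c,\bar c]$
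\[
\underline c+(t-\underline c)\,v_{\mu([t,1])}\ \le\ v(\mu)\ \le\ t+(\bar c-t)\,v_{\mu((t,1])}.
\]
For the first assertion, apply Theorem \ref{t.SZ}, with $t=\bar c$ on the left and $t$ slightly below $\bar c$ on the right. For the second, apply Theorem \ref{t.zero}, with $t=\underline c$ on the right and $t$ slightly above $\underline c$ on the left.
\end{proof}

\section{Perspectives}\label{s.persp}

The following questions are not settled by this paper.

\begin{itemize}
\item Is there a non-empty trap in the whole lattice for every $p<p_*$? This is a sharpness question for a bond version of bootstrap percolation, close to the open problems recalled in \cite{Har22}. Is there a trap in $\HH$ at $p=p_*$?
\item Our argument gives no rate of convergence for the mean of $V_n/n$ and no modulus of continuity for $v_p$. Are there polynomial bounds? Is the decay in Theorem \ref{t.main} exponential?
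\item Is $v_p$ strictly increasing on $[p_*,p_c]$, and with which exponents does it approach $0$ and $1$ at the endpoints?
\item We used that each player controls one coordinate of the plane. The existence of a limit value for general non-oriented percolation games with i.i.d.\ costs remains open.
\end{itemize}

\begin{thebibliography}{ALMSZ24}

\bibitem[AC18]{AC18} S.~Armstrong and P.~Cardaliaguet. Stochastic homogenization of quasilinear Hamilton--Jacobi equations and geometric motions. \emph{J. Eur. Math. Soc.} 20, 2018.

\bibitem[ALMSZ24]{ALMSZ24} L.~Attia, L.~Lichev, D.~Mitsche, R.~Saona and B.~Ziliotto. Zero-sum random games on directed graphs. Preprint, 2024.

\bibitem[BH57]{BH57} S.~R. Broadbent and J.~M. Hammersley. Percolation processes I. Crystals and mazes. \emph{Proc. Cambridge Philos. Soc.} 53, 1957.

\bibitem[Bla56]{Bla56} D.~Blackwell. An analog of the minimax theorem for vector payoffs. \emph{Pacific J. Math.} 6, 1956.

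\bibitem[DRT19]{DRT19} H.~Duminil-Copin, A.~Raoufi and V.~Tassion. Sharp phase transition for the random-cluster and Potts models via decision trees. \emph{Ann. of Math.} 189, 2019.

\bibitem[DSZ24]{DSZ24} A.~Davini, R.~Saona and B.~Ziliotto. Stochastic homogenization of HJ equations: a differential game approach. arXiv:2406.18404.

\bibitem[FS17]{FS17} W.~M. Feldman and P.~E. Souganidis. Homogenization and non-homogenization of certain non-convex Hamilton--Jacobi equations. \emph{J. Math. Pures Appl.} 108, 2017.

\bibitem[GV26]{GV26} M.~Gonz\'alez Garc\'ia and G.~Vigeral. Percolation Markov decision processes. arXiv:2609.19905.

\bibitem[GZ23]{GZ23} G.~Garnier and B.~Ziliotto. Percolation games. \emph{Math. Oper. Res.} 48, 2023.

\bibitem[Har22]{Har22} I.~Hartarsky. Bootstrap percolation, probabilistic cellular automata and sharpness. arXiv:2112.01778.

\bibitem[OSSS05]{OSSS05} R.~O'Donnell, M.~Saks, O.~Schramm and R.~Servedio. Every decision tree has an influential variable. In \emph{Proc. 46th IEEE Symposium on Foundations of Computer Science}, 2005.

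\bibitem[Sch14]{Sch14} R.~Schneider. \emph{Convex Bodies: The Brunn--Minkowski Theory}. Second edition, Cambridge University Press, 2014.

\bibitem[SZ24]{SZ24} A.~Sep\'ulveda and B.~Ziliotto. The game behind oriented percolation. arXiv:2408.13796.

\bibitem[Zil17]{Zil17} B.~Ziliotto. Stochastic homogenization of nonconvex Hamilton--Jacobi equations: a counterexample. \emph{Comm. Pure Appl. Math.} 70, 2017.

\end{thebibliography}
\end{document}
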